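\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Extendability of $K3$ surfaces in positive characteristic]{Extendability of $K3$ surfaces in positive characteristic and the degree of singular Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
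We prove the optimal non-extendability theorem for general $K3$ surfaces, prime or not, in every characteristic, with generality replaced by an explicit inequality in the Picard lattice. In characteristic different from $2$ and $3$ we then remove generality altogether: we compute the Zak--L'vovsky invariant of every $K3$ surface of degree greater than $72$ and show that none of them is extendable. The bound is sharp. It gives Prokhorov's inequality $(-K)^3\le72$ in characteristic at least $5$ for anticanonically embedded Fano threefolds with isolated singularities, other than cones. For tetragonal surfaces we lower Totaro's bound for Bott vanishing from $194$ to the optimal value $66$, which is new over $\mathbb C$ as well.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A smooth nondegenerate variety $X\subset\PP^M$ is \emph{extendable} if it is a scheme-theoretic hyperplane section of a variety $W\subset\PP^{M+1}$ of dimension $\dim X+1$ which is not a cone. We call $W$ an \emph{extension} of $X$, and we put $\alpha(X)=h^0(N_{X/\PP^M}(-1))-M-1$.
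\end{definition}

We work over an algebraically closed field $k$ of characteristic $p\ge0$. Our $K3$ surfaces are smooth and are embedded by complete linear series.

In characteristic zero, the theorem of Zak and L'vovsky \cite{Lvo92,Zak91} shows that a $K3$ surface with $\alpha(X)=0$ is not extendable. General complex $K3$ surfaces were studied through Gaussian maps by Ciliberto, Lopez and Miranda \cite{CLM93,CLM98}. Bangere and Mukherjee \cite{BM25} obtained the vanishing of $\alpha$ by degeneration to carpets, in the non-prime case and for infinitely many genera in the prime case. Mukherjee \cite{Muk26} completed the prime case.

For special complex surfaces, Ciliberto, Dedieu and Sernesi \cite{CDS20} deduced non-extendability in degree greater than $72$ from Prokhorov's bound for Gorenstein Fano threefolds \cite{Pro05}. Building on their work, Totaro \cite{Tot20} proved that $\alpha(X)=0$ for prime surfaces of Picard number one and degree $20$ or at least $24$. He also proved it in degree at least $74$ when there is no elliptic curve of degree at most $4$. For surfaces with an elliptic pencil of degree $3$ or $4$ he decided the vanishing in degree at least $140$, respectively $194$, and remarked that the latter bound is probably not optimal. All these results are in characteristic zero, and the bound $72$ rests on the minimal model program for threefolds.

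Our arguments use vector bundles on the surface itself. The first result needs the following notion.

\begin{definition}\label{def:ng}
Let $B$ be an ample class on a $K3$ surface $X$, with $B^2=2g-2$. The pair $(X,B)$ is \emph{numerically general} of genus $g$ if
\[(B\cdot D)^2-B^2D^2\ge2B^2\qquad\text{for every }D\in\operatorname{Pic}(X)\setminus\mathbb ZB.\]
\end{definition}

Such a $B$ is primitive. The condition excludes finitely many Noether--Lefschetz loci, so it is Zariski open. It holds when $\operatorname{Pic}(X)=\mathbb ZB$, hence on a dense open subset of the moduli space (for $p>0$ see \cite[Theorem 2.9]{Ogu79}).

\begin{theorem}[see Theorem \ref{thm:general}]\label{intro:A}
Let $p$ be arbitrary. Let $(X,B)$ be numerically general of genus $g\ge3$, and let $X\subset\PP^M$ be embedded by $|rB|$.
\begin{enumerate}
\item We have $\alpha(X)=0$ if and only if one of the following holds:
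\begin{equation}\label{range}
r\ge5;\quad r=4,\ g\ge4;\quad r=3,\ g\ge5;\quad r=2,\ g\ge7;\quad r=1,\ g=11\text{ or }g\ge13.
\end{equation}
In these cases $X$ is not extendable.
\item If $r\ge3$, or $r=2$ and $g\ge4$, or $r=1$ and $g\ge7$, then $H^0(N_{X/\PP^M}(-2))=0$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.3]{BM25}. In large degree no hypothesis on the surface is needed. In particular, it may be supersingular.

\begin{theorem}[see Section \ref{sec:all}]\label{intro:B}
Let $p\ne2,3$ and let $X\subset\PP^M$ be any $K3$ surface of degree greater than $72$, that is, with $M\ge38$.
\begin{enumerate}
\item If $X$ has no elliptic pencil of degree $3$, then $\alpha(X)=0$. If it has one, then $\alpha(X)$ is the number of members of the pencil which consist of three concurrent lines.
\item The surface $X$ is not extendable.
\end{enumerate}
Both statements fail in degree $72$.
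\end{theorem}

For pencils of low degree we prove more. The next theorem is new also over $\mathbb C$.

\begin{theorem}[see Propositions \ref{prop:tri} and \ref{prop:tetra}]\label{intro:C}
Let $p\ne2,3$ and let $X\subset\PP^M$ be a $K3$ surface with an elliptic pencil of degree $e$.
\begin{enumerate}
\item If $e=3$ and $\deg X\ge68$, then $\alpha(X)$ is the number of members consisting of three concurrent lines.
\item If $e=4$ and $\deg X\ge66$, then $\alpha(X)=0$. This fails in degree $64$.
\end{enumerate}
\end{theorem}

For smooth Fano threefolds in positive characteristic we refer to \cite{Tan23,KT26}. Theorem \ref{intro:B} also applies to singular ones.

\begin{corollary}[see Section \ref{sec:all}]\label{intro:D}
Let $p\ne2,3$. Let $W$ be a Gorenstein projective threefold with isolated singularities, with $H^1(\OO_W)=0$ and $-K_W$ very ample. Then $(-K_W)^3\le72$, unless $W$ is a cone over a $K3$ surface.
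\end{corollary}

The formula of Theorem \ref{intro:B}(1) is false for $p=3$ (Remark \ref{rem:three}). We do not settle whether Theorem \ref{intro:B}(2) holds for $p=2,3$.

We prove Theorem \ref{intro:A} by applying a Fourier--Mukai transform to the ideal of the diagonal. The Mukai vector we use, the integer $m$ that defines it, and the idea of controlling spherical classes along line segments come from Feyzbakhsh's work on Mukai's program \cite{Fey}; see \cite{CLW} for non-primitive classes. A surface which is not numerically general carries a Clifford divisor, as in \cite{GL87,Knu01}, and we study the map which this divisor defines. When that map is an elliptic fibration we use an unstable rank two bundle, following Reider \cite{Rei88} and Totaro \cite{Tot20}. The sharp constant comes from a twisted vector field on the destabilizing curve (Section \ref{sec:sub}). The count of monomials on a scroll in Proposition \ref{prop:tri} is the method of \cite{PCS05}.

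\section{Preliminaries on extensions, linear systems and sheaves}

From now on $X$ is a $K3$ surface and $T$ is its tangent bundle. We write line bundles additively. Except in Section \ref{sec:general}, $L$ is very ample, $X\subset\PP^M$ is embedded by $|L|$, and $h=L^2=2M-2$.

The following facts hold for every $p$ (see \cite{Huy16}) and will be used freely.
\begin{itemize}
\item We have $H^0(T)=0$ and $c_2(T)=24$.
\item A class $D$ with $L\cdot D>0$ is effective if $D^2\ge-2$, and has $h^0(D)\ge2$ if $D^2\ge0$.
\item A nef and big class has $H^1=0$. A nonzero nef class of square zero is $jE$ for a genus one pencil $|E|$, and $h^0(jE)=j+1$. For $p\ne2,3$ the pencil is elliptic.
\item A sheaf $\cG$ of rank $\rho$ has Mukai vector $v=(\rho,c_1,s)$, where $s=\operatorname{ch}_2+\rho$, and $v^2=c_1^2-2\rho s$. If $\cG$ is simple then $v^2\ge-2$, so that $2\operatorname{ch}_2\le c_1^2/\rho$ when $\rho>0$.
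\item (Hodge index theorem.) Let $G^2>0$ and $G\cdot L>0$, and let $Y$ be a nonzero effective $\mathbb Q$-divisor with $Y^2\ge0$. Then $G\cdot Y>0$ and $G^2Y^2\le(G\cdot Y)^2$. A class orthogonal to a genus one pencil has square at most $0$.
\end{itemize}

The next lemma is well known in characteristic zero (compare \cite[Section 3]{CDS20}). We include a proof valid for all $p$.

\begin{lemma}\label{lem:ZL}
\begin{enumerate}
\item We have $\alpha(X)=h^1(T(-L))$, and $H^0(N_{X/\PP^M}(-2))$ embeds in $H^1(T(-2L))$.
\item If $W$ is an extension and $X=W\cap\{t=0\}$, the homogeneous ideals satisfy $I_W/tI_W=I_X$.
\item If $\alpha(X)=0$, then $X$ is not extendable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $H^1(\OO_X(j))=0$ for all $j$. So $X$ is projectively normal, by Noether's theorem for a smooth hyperplane section. By the Euler sequence and Serre duality, $T_{\PP^M}|_X(-1)$ has $h^0=M+1$ and $h^1=0$, and $T_{\PP^M}|_X(-2)$ has no sections. Now use the normal bundle sequence.

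(2) The threefold $W$ is smooth along $X$. On its normalization $W'$, the groups $H^1(\OO_{W'}(j))$ vanish for $j\ll0$, and multiplication by $t$ maps each onto the next. So they all vanish, and the section ring of $W'$ modulo $t$ is the coordinate ring of $X$. The section ring is therefore generated by the $M+2$ coordinates, and is the coordinate ring of $W$.

(3) Write $N=N_{X/\PP^M}$. A nonzero $\sigma\in H^0(N(-2))$ would give $H^0(N(-1))=H^0(L)\sigma$. Since $N(-1)$ is globally generated, $X$ would be a quartic, which has $\alpha=16$. So $H^0(N(-j))=0$ for $j\ge2$.

Lift generators $f_i$ of $I_X$ to generators of $I_W$. If these have the form $f_i+t^jf_{ij}+\cdots$, then by (2) the rule $f_i\mapsto f_{ij}$ defines a section of $N(-j)$. When this section is zero, we can change the generators so as to increase $j$. For $j=1$ it becomes zero after a substitution $x_\nu\mapsto x_\nu+a_\nu t$, because $\alpha(X)=0$. For $j\ge2$ it is always zero. Hence $W$ is a cone.
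\end{proof}

\begin{theorem}[Saint-Donat \cite{SD74}]\label{thm:SD}
Let $p\ne2$ and let $P$ be nef and big. Below, $E$ denotes a genus one pencil, $R$ a $(-2)$-curve, and $A$ an effective class with $A^2=2$.
\begin{enumerate}
\item The system $|P|$ is base point free unless $P=jE+R$ with $j\ge2$ and $E\cdot R=1$.
\item If it is base point free and $P^2=2$, then $X$ is the minimal resolution of a double plane branched over a reduced sextic.
\item Suppose that $P^2\ge4$, that $P\cdot E\ge3$ for all $E$, and that $P$ is not of the form $2A$. Then $|P|$ maps $X$ birationally onto a normal surface, contracting only $(-2)$-curves. If $P^2\ge6$, the ideal of the image is generated in degree at most $3$. If moreover $P^2\ge8$, $P\cdot E\ge4$ for all $E$, and $P$ is not of the form $2A+R$ with $A\cdot R=1$, the ideal is generated by quadrics.
\end{enumerate}
\end{theorem}

\begin{theorem}[Mukai, C\u ald\u araru; for all $p$ see {\cite[Theorem 3.16]{LO15}, \cite[Theorem 6.1]{FHV22}}]\label{thm:FM}
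Let $B$ be ample and let $v$ be a primitive Mukai vector of positive rank with $v^2=0$. There exist a $K3$ surface $X'$, a Brauer class $\beta$ on $X'$, and a $\beta$-twisted sheaf $\cU$ on $X\times X'$, flat over $X'$, such that:
\begin{enumerate}
\item each $\cU_y$, $y\in X'$, is torsion-free and slope semistable for $B$, with Mukai vector $v$;
\item $\cU$ is the kernel of an equivalence $\Phi:D^b(X)\to D^b(X',\beta)$.
\end{enumerate}
\end{theorem}

Here $X'$ is the moduli space of stable sheaves for a $v$-generic polarization, chosen in a chamber whose closure contains $B$.

\section{Extendability of numerically general $K3$ surfaces}\label{sec:general}

In this section $p$ is arbitrary, $(X,B)$ is numerically general, and $n=g-1$. For a sheaf $\cG$ with Mukai vector $v=(\rho,D,s)$, write $D=dB+D_\perp$ with $d\in\mathbb Q$ and $D_\perp\cdot B=0$. Stability refers to the slope $d/\rho$, and semistable sheaves are torsion-free. For $a<b$ consider the additive function
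\[\ell_{a,b}(\cG)=s/n-(a+b)d+ab\rho .\]
Since $v^2=2nd^2+D_\perp^2-2\rho s$, we have
\begin{equation}\label{ell}
\rho\,\ell_{a,b}(\cG)=\frac{D_\perp^2-v^2}{2n}-(d-a\rho)(b\rho-d).
\end{equation}
Definition \ref{def:ng} says that $D_\perp^2\le-2$ when $D\notin\mathbb ZB$. So for stable $\cG$ the first term on the right is at most $0$, unless $D=dB$ with $d\in\mathbb Z$ and $\rho s=nd^2+1$. In that case it equals $1/n$.

We say that a pair of integers $(\rho,d)$ \emph{obstructs} $[a,b]$ if
\[\rho\ge1,\qquad \rho\mid nd^2+1,\qquad 0\le(d-a\rho)(b\rho-d)\le1/n .\]
Note that $\rho$ is then prime to $nd$. By \eqref{ell}, a stable sheaf with slope in $[a,b]$ whose pair $(\rho,d)$ does not obstruct has $\ell_{a,b}\le0$, strictly so if the slope lies in $(a,b)$.

A semistable sheaf with Mukai vector $\rho(1,aB,na^2)$ will be called \emph{of type $a$}. The function $\ell_{a,b}$ vanishes on sheaves of type $a$ or $b$.

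\begin{lemma}\label{lem:chord}
Let $\ell=\ell_{a,b}$ and $\mu_1<\mu_2$. Suppose that $\ell\le0$ on stable sheaves with slope in $[\mu_1,\mu_2]$, and that $\ell<0$ when the slope is in $(\mu_1,\mu_2)$. Let $\cE_i$ be semistable of slope $\mu_i$ with $\ell(\cE_i)=0$. Then the $\cE_i$ are locally free and $\Hom(\cE_2,\cE_1)=\Ext^1(\cE_2,\cE_1)=0$.
\end{lemma}

\begin{proof}
The double dual of $\cE_i$ is semistable, so $\operatorname{length}(\cE_i^{\vee\vee}/\cE_i)=n\,\ell(\cE_i^{\vee\vee})\le0$. The vanishing of $\Hom$ follows from semistability.

Let $0\to\cE_1\to\cG\to\cE_2\to0$ be exact. The stable factors of $\cG$ have slopes in $[\mu_1,\mu_2]$, and $\ell(\cG)=0$. So each has slope $\mu_1$ or $\mu_2$. Comparing degrees, the maximal destabilizing subsheaf $\cG'$ has slope $\mu_2$ and the same rank as $\cE_2$. It is saturated, hence locally free. The map $\cG'\to\cE_2$ is injective, since its kernel would be a subsheaf of $\cE_1$ of slope $\mu_2$. An injection of vector bundles of equal rank and degree is an isomorphism, so the sequence splits.
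\end{proof}

\begin{lemma}\label{lem:kernel}
Let $m$ be a positive integer with $m\nmid g$ and $n\nmid m$, and let $\cE$ be of type $1/m$. Then $\cE$ is a globally generated vector bundle without higher cohomology, and the kernel $\cK$ of $H^0(\cE)\otimes\OO_X\to\cE$ is of type $-m/n$.
\end{lemma}

\begin{proof}
Let $\ell=\ell_{-m/n,1/m}$, so that $\ell(\OO_X)=\ell(\cE)=0$. A pair obstructing $[-m/n,1/m]$ satisfies
\[(nd+m\rho)(\rho-md)\le m\]
with both factors nonnegative. If the first factor vanished, we would have $\rho=1$ and $n\mid m$. If the second vanished, we would have $d=1$ and $m=\rho\mid g$. So both are positive. If $d\ne0$, one of them exceeds $m$. Thus only $(1,0)$ obstructs, and for this pair \eqref{ell} still gives $\ell\le0$. Hence $\ell\le0$ on stable sheaves with slope in $[-m/n,1/m]$, with equality possible only at the slopes $-m/n$, $0$ and $1/m$.

By Lemma \ref{lem:chord} for $\OO_X$ and $\cE$, and Serre duality, $\cE$ is locally free and $H^1(\cE)=H^2(\cE)=0$. If $\cE$ has rank $\rho$, then $h^0(\cE)=\rho+\rho n/m^2$. Let $\mathcal I\subset\cE$ be the image of the evaluation map. Then $\operatorname{rk}\cK\ge\rho n/m^2$ and $d(\cK)=-d(\mathcal I)\ge-\rho/m$. So $\cK$ has slope at least $-m/n$, with equality only if $\cE/\mathcal I$ has finite length.

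Let $\cK'$ be the maximal destabilizing subsheaf of $\cK$. Its slope lies in $[-m/n,0]$. The sheaf $\cG=(H^0(\cE)\otimes\OO_X)/\cK'$ is globally generated and is an extension of $\mathcal I$ by $\cK/\cK'$. So it is torsion-free, and its stable factors have slopes in $[0,1/m]$. Therefore $\ell(\cK')\le0$ and $\ell(\cG)\le0$. Their sum is $0$, so both vanish.

If $\cK'$ had slope $0$, then $\cG$ would be globally generated of degree $0$, hence trivial. Then $\cK'$ would be trivial, contrary to $H^0(\cK)=0$. So $\cK'$ has slope $-m/n$. It follows that $\cK=\cK'$, that $\mathcal I=\cG$, and that $\cE/\mathcal I$ has finite length. Since $\ell(\mathcal I)=\ell(\cE)$, we get $\mathcal I=\cE$. Finally $v(\cK)=\rho(n/m^2,-B/m,1)$, as required.
\end{proof}

\begin{lemma}\label{lem:arith}
Let $g\ge3$ and let $(r,g)$ satisfy \eqref{range}. There is a positive integer $m$ with $m\nmid g$ and $n\nmid m$ such that $1/m-r<-m/n$ and no pair obstructs $[1/m-r,-m/n]$.
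\end{lemma}

\begin{proof}
For $g=3,4$ take $m=5$. For $g\ge5$ take the least positive integer not dividing $g$; then $2\le m\le g-2<n$. Put $\delta=n(rm-1)-m^2$. The estimates below show that $\delta>0$, which is the stated inequality.

Suppose that $(\rho,-d)$ obstructs. Then $0<d/\rho<r$. The integers $u=nd-m\rho$ and $w=(rm-1)\rho-md$ are nonnegative and satisfy
\[uw\le m,\qquad mu+nw=\rho\delta .\]
If $u=0$, then $\rho=1$ and $n\mid m$. If $w=0$, then $\rho=m$ and $d\equiv-1\pmod m$, so $m\mid g$. Hence $u,w\ge1$, and $\rho\delta\le\max\{m(n+1),\,m^2+n\}$. For $g\ge5$ this maximum is $m(n+1)$. We reach a contradiction in each case.
\begin{enumerate}
\item Let $g=3$ and $r\ge5$. Then $\rho(10r-27)\le27$, so $5u+2w=23$. This has no solution with $uw\le5$.
\item Let $g=4$ and $r\ge4$. Then $\delta\ge32$, while $\rho\delta\le28$.
\item Let $g\ge5$ and $r\ge3$. Then $\delta-m(n+1)\ge n(2m-1)-m(m+1)>0$.
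\item Let $g\ge7$ and $r=2$. Then $n\ge m+3$: check $g=7,8$ directly, and note that $g-4\nmid g$ for $g\ge9$. So $2\delta-m(n+1)=n(3m-2)-2m^2-m>0$. Hence $\rho=d=1$, and $uw=(n-m)(m-1)>m$.
\item Let $g\ge11$ be odd and $r=1$. Then $m=2$, $\rho$ is odd and at least $3$, and $u$ is even. So $(u,w)=(2,1)$ and $3(n-4)\le n+4$, which is false.
\item Let $g\ge14$ be even and $r=1$. Then $m\ge3$. Also $n\ge2m+5$, because $g/2-3$ divides $g$ only for $g=18$, where $m=4$. So $3\delta-m(n+1)=n(2m-3)-3m^2-m>0$. Hence $(\rho,d)=(2,1)$, and $uw=(n-2m)(m-2)>m$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:general}
Let $g\ge3$. If $(X,B)$ is numerically general and $(r,g)$ satisfies \eqref{range}, then $H^1(T(-rB))=0$. If $(r,g)$ does not satisfy \eqref{range}, this group is nonzero for every $K3$ surface with a primitive ample class $B$ of genus $g$.
\end{theorem}

\begin{proof}
Put $L=rB$ and take $m$ from Lemma \ref{lem:arith}. Apply Theorem \ref{thm:FM} to the primitive vector on the ray of $(m^2,mB,n)$. All the $\cU_y$ are of type $1/m$. Let $q:X\times X'\to X'$ be the projection. By Lemma \ref{lem:kernel} and base change, $Rq_*\cU=q_*\cU$, and there is an exact sequence of twisted vector bundles
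\[0\to\cK\to q^*q_*\cU\to\cU\to0\]
in which every $\cK_y$ is of type $-m/n$.

Let $\iota:X\to X\times X$ be the diagonal and $I$ its ideal. The equivalence $\mathrm{id}_X\times\Phi$ carries $\OO_{X\times X}\to\iota_*\OO_X$ to $q^*q_*\cU\to\cU$. So it carries $I$ to $\cK$. It also carries $\iota_*\OO_X(-L)$ to $\cU(-L)$. Therefore
\[\Ext^1(I,\iota_*\OO_X(-L))=H^1\big(X\times X',\mathcal Hom(\cK,\cU(-L))\big).\]
Each $\cU_y(-L)$ is of type $1/m-r$. By Lemmas \ref{lem:chord} and \ref{lem:arith}, the untwisted bundle $\mathcal Hom(\cK,\cU(-L))$ has $H^0=H^1=0$ on every fibre of $q$. So the group above is zero. Now $\mathcal Hom(I,\iota_*\OO_X(-L))=\iota_*T(-L)$, so the local-to-global spectral sequence embeds $H^1(T(-L))$ in that group.

For the remaining $(r,g)$, the group is nonzero on a general complex surface: see \cite[Theorems 3.1 and 3.2]{Tot20} for $r=1$ and \cite[Proposition 1.4]{Knu20} for $r\ge2$. Polarized $K3$ surfaces lift to characteristic zero \cite{Del81}, so the second assertion follows by semicontinuity.
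\end{proof}

Theorem \ref{intro:A} follows from Lemma \ref{lem:ZL} and Theorem \ref{thm:general}, applied to $r$ and to $2r$.

\section{Line subbundles of a first order extension}\label{sec:sub}

In this section $p\ne2$. A nonzero class $\xi\in H^1(T(-L))$ defines a non-split sequence
\[0\to T\to F\to L\to0,\qquad c_1(F)=L,\quad c_2(F)=24 .\]
We call a saturated line bundle $G\subset F$ \emph{lifted} if it is not contained in $T$. The map $G\to L$ then vanishes on a divisor $D>0$, and $G=L-D$. On $D_{\rm red}$ we obtain a map $\varphi:G|_{D_{\rm red}}\to T|_{D_{\rm red}}$, which is nonzero on each component because $G$ is saturated.

A component of $D$ is \emph{invariant} if $\varphi$ is generically tangent to it, and \emph{transverse} otherwise. Let $V$ be the reduced union of the invariant components.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If $C$ is transverse, then $H^0(\OO_C(C-G))\ne0$. In particular $G\cdot C\le C^2$.
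\item The map $\varphi$ vanishes at each point where two invariant components meet with multiplicity $1$ or $2$.
\item If $Y\le V$ is connected and $\varphi$ vanishes at $z$ smooth points of $Y$, then $G\cdot Y\le Y^2/2+3-z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compose $\varphi$ with $T|_C\to\OO_C(C)$.

(2) Locally, $\varphi$ extends to a vector field $\partial$, which preserves the ideal of each invariant component. So $\partial$ acts on the local ring of the intersection of two of them. If $\partial$ does not vanish at the point, choose $y$ in the maximal ideal with $\partial y$ a unit. Then $\partial^2(y^2)$ is a unit, so $y^2\ne0$, and the length is at least $3$.

(3) Let $C$ be an invariant component, $\delta$ its delta invariant, and $\nu:\widetilde C\to X$ its normalization. Let $Z$ be the zero divisor of $d\nu$. We claim that $\deg Z\le\delta$. On a branch of multiplicity $j\le2$, the order of $d\nu$ is $j-1$, since $p\ne2$. If $j\ge3$, a blow-up $y=xy_1$ lowers this order by at most $\operatorname{ord}x=j$, and lowers the delta invariant of the branch by $\binom j2\ge j$. The claim follows by induction.

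The map $\nu^*\varphi$ takes values in the subbundle $T_{\widetilde C}(Z)$. If $\varphi$ vanishes at $z_C$ points of $C$, then
\[G\cdot C+z_C\le2-2(p_a(C)-\delta)+\delta\le2+p_a(C)=C^2/2+3 .\]
Consider a point through which $j\ge2$ components of $Y$ pass. By (2), its contribution to $\sum z_C+\sum_{\{C,C'\}}C\cdot C'$ is at least $j+\binom j2$ if $\varphi$ vanishes there, and at least $3\binom j2$ otherwise. Both numbers are at least $3(j-1)$. As $Y$ is connected, $\sum(j-1)$ is at least the number of components minus one. Summing the displayed inequality over the components gives (3).
\end{proof}

In particular, if $V$ is a normal crossing union of $(-2)$-curves $C_i$, then
\begin{equation}\label{inv}
G\cdot C_i\le2-C_i\cdot(V-C_i)=-C_i\cdot V .
\end{equation}

\begin{lemma}\label{lem:proj}
Suppose that all components of $D$ are $(-2)$-curves, that $V$ is negative definite, and that $C\cdot V\le3$ for every transverse $C$. Let $\overline D$ be the projection of $D$ to the orthogonal complement of the components of $V$. Let $w$ be the sum of the multiplicities of the transverse components. Then $\overline D$ is an effective $\mathbb Q$-divisor supported on $D$, and
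\[\overline D^2>0,\qquad G\cdot\overline D\le w,\qquad G\cdot\overline D\le\tfrac23\overline D^2 .\]
\end{lemma}

\begin{proof}
The curve $V$ is an $ADE$ configuration, so \eqref{inv} holds. It gives $(D-V)\cdot C_i\ge L\cdot C_i>0$ for all $i$. This is impossible if $D$ is supported on $V$, so $w>0$.

Let $C$ be transverse, with projection $\overline C=C+\sum b_iC_i$, and put $j=C\cdot V$. The $b_i$ are nonnegative because $V$ is negative definite. Then $\overline C\cdot C_i=0$ gives $2b_i\ge C\cdot C_i$, so $L\cdot\overline C\ge1+j/2$. By Lemma \ref{lem:local}(1) and \eqref{inv},
\[G\cdot\overline C\le-2-(\overline C-C)\cdot V=j-2 .\]
As $j\le3$, we get $G\cdot\overline C\le1$ and $G\cdot\overline C\le\frac25L\cdot\overline C$. Summing with multiplicities gives $G\cdot\overline D\le w$ and $G\cdot\overline D\le\frac25L\cdot\overline D$. Hence $\overline D^2=(L-G)\cdot\overline D\ge\frac35L\cdot\overline D$, and the lemma follows.
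\end{proof}

\begin{corollary}\label{cor:ADE}
A class $\xi\in H^1(T(-L))$ is zero if it is annihilated by the equation of an effective divisor $D'$ with negative definite support.
\end{corollary}

\begin{proof}
Suppose $\xi\neq0$. The map $L-D'\to L$ lifts to $F$, and the saturation of the lift is a lifted line bundle with $D\le D'$. The support of $D$ is an $ADE$ configuration, so Lemma \ref{lem:proj} applies. It gives $\overline D^2>0$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:sub}
Suppose that $h\ge74$ and that $X$ has no genus one pencil of degree at most $3$. Then no lifted line bundle $G$ satisfies $G\cdot L>0$, $G^2\ge(h-2)/4$ and $2G\ne L$.
\end{proposition}

\begin{proof}
Suppose that $G$ does. Then $G^2\ge18$. Also $G\cdot L\ge\frac12\sqrt{h(h-2)}>h/2-1$, so $G\cdot L\ge h/2$.

\emph{Step 1. If $0<Y\le D$ and $Y^2\ge0$, then $G\cdot Y>Y^2$.} Otherwise the Hodge index theorem gives $Y^2\ge G^2$, and so $Y\cdot L\ge h/2$. Then $Y=D$ and $(G-D)\cdot L=0$. So $G^2=D^2$ and $(G-D)^2=2(D^2-G\cdot D)\ge0$. This forces $2G=L$.

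By Lemma \ref{lem:local}(1), every transverse component $C$ is therefore a $(-2)$-curve with $G\cdot C\le-2$.

\emph{Step 2. The curve $V$ is negative definite.} Let $Y\le V$ be connected. If $Y^2>0$, then $Y^2<G\cdot Y\le Y^2/2+3$. So $Y^2\le4$ and $G^2\le8$, which is false. Thus $Y^2\in\{-2,0\}$.

Suppose that $Y^2=0$, and take $Y$ minimal. A component with negative intersection with $Y$ would be a $(-2)$-curve meeting the rest once, and could be removed. So $Y$ is nef and is orthogonal to its components. Since $G\cdot Y\le3<L\cdot Y$, another component $C'$ of $D$ meets $Y$. If $C'$ is transverse, then $G\cdot(2Y+C')\le4$. If $C'$ is invariant, then $(Y+C')^2\le0$ gives $C'^2=-2$ and $C'\cdot Y=1$. Lemma \ref{lem:local} then gives $G\cdot Y\le2$ and $G\cdot C'\le1$. In both cases $(2Y+C')^2\ge2$ and $G\cdot(2Y+C')\le5$. So $G^2\le25/2$, which is false.

Hence every connected $Y\le V$ has $Y^2=-2$. So $V$ is a normal crossing forest of $(-2)$-curves, and \eqref{inv} holds. If $V$ were not negative definite, it would contain an extended Dynkin diagram, supporting a nef divisor $Y$ with $Y^2=0$. Then $G\cdot Y\le-Y\cdot V\le0$, contrary to Step 1.

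\emph{Step 3. Every transverse $C$ has $C\cdot V\le3$.} Let $V_1,\dots,V_j$ be the connected components of $V$ that meet $C$. We have $V_i^2=-2$ and $G\cdot V_i\le2$. Step 1 applied to $C+V_i$ shows that $C\cdot V_i=1$, so $j=C\cdot V$. Suppose that $j\ge4$.
\begin{itemize}
\item If $j\ge5$, take $Y=5C+2(V_1+\dots+V_5)$. Then $Y^2=10$ and $G\cdot Y\le10$.
\item Let $j=4$ and let $V_1$, say, be reducible. Choose $C_1\subset V_1$ meeting $C$, and $C_2\subset V_1$ adjacent to $C_1$. By \eqref{inv}, $G\cdot C_i\le1$. Take $Y=12C+7C_1+3C_2+5(V_2+V_3+V_4)$. Then $Y^2=16$ and $G\cdot Y\le16$.
\item Let $j=4$ and let all the $V_i$ be irreducible. The divisor $Y_0=2C+\sum V_i$ is orthogonal to its components, and $G\cdot Y_0\le4<L\cdot Y_0$. So another component $C'$ of $D$ meets $Y_0$, and it must be transverse. Take $Y=3Y_0+2C'$. Then $Y^2\ge4$ and $G\cdot Y\le8$.
\end{itemize}
In each case $G^2\le16$, which is false.

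\emph{Step 4.} Lemma \ref{lem:proj} now gives $G^2\le(G\cdot\overline D)^2/\overline D^2\le2w/3$. On the other hand,
\[G\cdot D\ge L\cdot D-(L\cdot D)^2/h>0 .\]
The class $G$ has degree at most $2$ on invariant components and at most $-2$ on transverse ones. So the invariant components have total multiplicity greater than $w$, and $2w<L\cdot D\le h/2$. Thus $G^2<h/6$, a contradiction.
\end{proof}

\section{Extendability of elliptic $K3$ surfaces}

From now on $p\ne2,3$. In this section $\pi:X\to\PP^1$ is an elliptic fibration with fibre $E$ of degree $e=L\cdot E\ge3$, and we assume that
\begin{equation}\label{h1}
H^1(L-2E)=0 .
\end{equation}
This is automatic when $e\le4$ and $h\ge48$, because $L-2E$ is then nef and big. Indeed, suppose that a $(-2)$-curve $R$ has $L\cdot R<2j$, where $j=E\cdot R$. Then $(jL-eR)^2\le0$ gives $h<4e+2e^2\le48$. Note also that by Kodaira's classification all fibres are reduced when $e\le5$.

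Let $\xi\ne0$ and $F$ be as in Section \ref{sec:sub}. By \eqref{h1}, the map $d\pi:T\to\OO_X(2E)$ extends to $F$. Let $A$ be the kernel of an extension and $\Delta$ its divisorial zero locus, and put $J=2E-\Delta$. Then $A$ is a rank two bundle with
\begin{equation}\label{A}
c_1(A)=L-J,\qquad c_2(A)\le24-J\cdot(L-J).
\end{equation}
The map $d\pi$ vanishes along $\Delta$, so $\Delta=0$ when $e\le5$.

On a smooth fibre, $T$ is an extension of trivial line bundles. So a saturated line bundle $G\subset A$ with $G\cdot E>0$ is lifted. Its map $\varphi$ takes values in $\ker d\pi$. Hence \emph{every component of $D$ which maps separably onto $\PP^1$ is transverse}.

\subsection{Trigonal and tetragonal surfaces}

Let $e\in\{3,4\}$. The bundle $\cE=\pi_*L$ has rank $e$ and degree $M+1-e$, and it is ample by \eqref{h1}. We have $X\subset\PP(\cE)\subset\PP^M$. We write $f$ for the class of a fibre of any projective bundle over $\PP^1$.

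If $e=3$, the fibres of $\pi$ are plane cubics, and $X\in|\OO(3)+(4-M)f|$ by adjunction. We put $\mathcal B=\OO_{\PP^1}(4-M)$.

If $e=4$, each fibre lies on two independent quadrics of $\PP^3$. They have no common plane, since a plane cubic cannot be a proper subcurve of a fibre. So the fibre is their complete intersection. We put $\mathcal B=\ker(S^2\cE\to\pi_*\OO_X(2L))^\vee$, which has rank $2$ and degree $5-M$.

In both cases $\pi_*N_{X/\PP(\cE)}(-L)=S^{5-e}\cE\otimes\mathcal B$. By the relative Euler sequence and duality, $T_{\PP(\cE)/\PP^1}|_X(-L)$ has $\pi_*=\cE^\vee$ and $R^1\pi_*=0$. Also $\pi_*T(-L)=0$. So the normal bundle sequence gives
\[0\to\cE^\vee\to S^{5-e}\cE\otimes\mathcal B\to R^1\pi_*T(-L)\to R^1\pi_*\OO_X(2E-L).\]
The first map differentiates the equations of the fibres. Let $\mathcal Q$ be its cokernel. By \eqref{h1},
\begin{equation}\label{Q}
H^1(T(-L))=H^0(\mathcal Q).
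\end{equation}

\begin{proposition}\label{prop:tri}
If $e=3$ and $h\ge68$, then $\alpha(X)$ is the number of fibres consisting of three concurrent lines, and $X$ is not extendable.
\end{proposition}

\begin{proof}
\emph{Every section of $\mathcal Q$ is torsion.} Suppose that $\xi$ is not. Then on the generic fibre $E_\eta$ the bundle $A$ is a non-split extension of $L$ by $T_{E_\eta}$. By \eqref{A}, $c_1(A)^2=h-12$ and $c_2(A)\le18$.

Suppose first that $A$ is unstable on $E_\eta$. Then there is a saturated $G\subset A$ with $G\cdot E=2$. Its divisor $D$ contains a section $C$, so $G\cdot C\le-2$. Put $G'=c_1(A)-G$; then $G\cdot G'\le18$. The classes $G-2C$ and $G-2G'$ are orthogonal to $E$, so $G^2\le0$ and $G'^2\le G\cdot G'-G^2/4$. Hence $h-12=(G+G')^2\le\frac34G^2+3G\cdot G'\le54$, which is false.

So $A$ is stable on $E_\eta$. The Atiyah class $c_1(L)\in H^1(\Omega_X)$ is annihilated by every section of $L$. By Serre duality, $\xi\cup c_1(L)=0$ in $H^2(-L)$. Therefore $c_1(L)$ lifts to $H^1(F^\vee)$, and by restriction defines an extension $0\to\OO_X\to\widetilde A\to A\to0$. Over $T_{E_\eta}$ its class is $\deg L|_{E_\eta}=3\ne0$, so it does not split on $E_\eta$. It follows that subbundles of $\widetilde A|_{E_\eta}$ of rank $1$ and $2$ have degree at most $1$ and $2$ respectively. Thus $\widetilde A|_{E_\eta}$ is semistable.

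A Jordan--H\"older filtration on $E_\eta$ extends to a filtration of $\widetilde A$ with torsion-free simple quotients $\cG_i$, of rank $\rho_i$ say. The classes $c_1(\cG_i)/\rho_i-c_1(A)/3$ are orthogonal to $E$. Hence
\[c_1(A)^2-2c_2(A)=2\operatorname{ch}_2(\widetilde A)\le\sum c_1(\cG_i)^2/\rho_i\le c_1(A)^2/3 .\]
Again $h-12\le54$, which is false.

\emph{The torsion of $\mathcal Q$.} The partial derivatives of a reduced plane cubic are linearly dependent only if it consists of three concurrent lines. Near such a fibre $u=0$, the equation of $X$ is $a(x,y)+u\,b(x,y,z,u)$. Since $X$ is smooth, $z^3$ occurs in $b|_{u=0}$. So $a_x$, $a_y$, $b_z$ are independent at $u=0$, and the torsion there has length one. By \eqref{Q} and Lemma \ref{lem:ZL}, this proves the formula.

\emph{Non-extendability.} Let $W$ be an extension. It has finitely many singular points. The quadrics containing $X$ generate the ideal of the scroll $\PP(\cE)$, and their syzygies are generated by linear ones. By Lemma \ref{lem:ZL}(2), these quadrics and linear syzygies lift to $W$. So $t$ is a nonzerodivisor modulo the ideal generated by the quadrics containing $W$, and that ideal is prime. It defines a fourfold of minimal degree with hyperplane section $\PP(\cE)$. By the classification of such varieties \cite{EH87}, it is the image of $\PP(\bigoplus\OO(d_i))$, where
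\[d_1\ge d_2\ge d_3\ge d_4\ge0,\qquad d_3>0,\qquad \textstyle\sum d_i=M-2 .\]
Restricting to $\PP(\cE)$ shows that the strict transform of $W$ lies in $|\OO(3)+(4-M)f|$. So in fibre coordinates, a monomial $x_ix_jx_l$ can occur in its equation only if $d_i+d_j+d_l\ge M-4$.

The equation is not divisible by $x_1$. It does not lie in $(x_1,x_2)^2$, as $W$ is not singular along a surface. It involves $x_4$, for otherwise $W$ would be singular along a curve (if $d_4>0$) or a cone (if $d_4=0$). Hence $3d_2$, $d_1+2d_3$ and $2d_1+d_4$ are all at least $M-4$. This means that
\[d_1+d_3+d_4\le2d_2+2,\qquad d_2+d_4\le d_3+2,\qquad d_2+d_3\le d_1+2 .\]
Adding these gives $d_3\le6$. So $d_2\le8$ and $M\le3d_2+4\le28$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:tetra}
If $e=4$ and $h\ge66$, then $\alpha(X)=0$. There are examples with $e=4$, $h=64$ and $\alpha(X)\ne0$.
\end{proposition}

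\begin{proof}
Let $S=\PP(\mathcal B)$ be the ruled surface parametrizing the quadrics through the fibres, and let $H$ be its tautological class. Then $-K_S=2H+(M-3)f$. The quadrics give a symmetric map $q:\cE_S^\vee\to\cE_S(H)$. Its determinant vanishes on a divisor $\Sigma\in|-2K_S|$, and its cokernel $\theta$ has direct image $\mathcal Q$.

We claim that $\Sigma$ is reduced and contains no ruling. A smooth fibre of $\pi$ lies on four distinct singular quadrics, so it suffices to exclude rulings. Suppose that all quadrics $q_0+\lambda q_1$ through some fibre are singular, and choose a nonzero polynomial vector $x(\lambda)$ in their kernels. By symmetry, $(\lambda-\mu)\,x(\lambda)^{\mathsf T}q_1x(\mu)=0$. So $x(\lambda)$ lies on the fibre, and is a singular point of it. The fibre is reduced, so this point is independent of $\lambda$. The fibre then has embedding dimension $3$ there, which is impossible on a smooth surface.

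Thus $\theta$ is a pure sheaf on $\Sigma$, invertible at the smooth points. The adjugate of $q$ induces a pairing $\theta\otimes\theta\to\OO_\Sigma(\Sigma+H)$, which is perfect at those points. Suppose that $\theta$ has a nonzero section, with support $\Sigma_1\le\Sigma$. Its square vanishes on $\Sigma-\Sigma_1$. So it gives a section of $\OO_{\Sigma_1}(\Sigma_1+H)$ which is nonzero on each component, and $\Sigma_1\cdot(\Sigma_1+H)\ge0$.

Write $S=\mathbb F_m$, with section $C_0^2=-m$. Then $\Sigma\sim4C_0+(2m+4)f$, and $m\le4$ because $\Sigma$ is reduced. Let $\Sigma_1\sim dC_0+jf$ and $u=2j/d-m$. Then $\Sigma_1^2=d^2u$ and $-K_S\cdot\Sigma_1=d(u+2)$, so our inequality becomes
\[M\le(2d+1)u+5 .\]
If $d=4$, then $u=2$ and $M\le23$. Let $d\le3$. The curve $\Sigma-\Sigma_1$ contains $C_0$ at most once, so $2m+4-j\ge m(3-d)$. Hence $u\le(8+m(d-2))/d$. For $d=1,2,3$ this gives $M\le29,25,33$ respectively. So $h\le64$, and the first assertion follows from \eqref{Q}.

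For the second, take an elliptic $K3$ surface with irreducible fibres and a section $R$. The class $B=R+3E$ is primitive and ample of genus $3$. Then $L=4B$ is very ample with $e=4$ and $h=64$, and $\alpha(X)\ne0$ by Theorem \ref{thm:general}.
\end{proof}

\subsection{Pencils of higher degree}

\begin{proposition}\label{prop:high}
Suppose that $h\ge74$, that $e\ge5$, that \eqref{h1} holds, and that $X$ has no elliptic pencil of degree $3$. Then $H^1(T(-L))=0$.
\end{proposition}

\begin{proof}
Suppose that $\xi\ne0$. Put $\kappa=2L\cdot J-3J^2=4e-2L\cdot\Delta-3\Delta^2$. By \eqref{A},
\[c_1(A)^2-4c_2(A)\ge h+\kappa-96 .\]
If $e=5$, then $\kappa=20$.

\emph{Step 1. If $e\ge6$, then $h+\kappa\ge98$.} Write $\Delta=\Delta_1+\dots+\Delta_s$, with the $\Delta_i>0$ supported in distinct fibres $E_i$. Each $\Delta_i$ omits the reduced components of $E_i$, so $\Delta_i^2\le-2$. The fibre $E_i$ has type $I_n^*$, $IV^*$, $III^*$ or $II^*$, with largest multiplicity $m_i=2,3,4$ or $6$ respectively. Its Euler number is at least $12(1-1/m_i)$. So $\tau=\sum(1-1/m_i)$ satisfies $\tau\le2$ and $12\tau\le10s$. In each type, the multiplicities $m_C$ of the components satisfy $\sum_C(1-m_C/m_i)\ge2$. Hence
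\[L\cdot(E_i-E_{i,\rm red})\le(1-1/m_i)e-2 .\]
If $p$ divides no multiplicity, then $\Delta_i\le E_i-E_{i,\rm red}$, and so
\[\kappa\ge(4-2\tau)e+10s\ge24-12\tau+10s\ge24 .\]
The only other case is that $p=5$ and some $E_i$ has type $II^*$; then $e\ge30$. Along its component $C$ of multiplicity $5$ we have locally $\pi=ux^5$, where $u|_C$ has a zero of order $4$. So $d\pi=x^5du$ vanishes to order exactly $5$ along $C$. Now $L\cdot C\le e/5$, and there are at most two such fibres. Hence $\kappa\ge24-4e/5$. By \eqref{h1} and Riemann--Roch, $h\ge4e-4$. So $h+\kappa\ge20+16e/5>98$.

\emph{Step 2. The destabilizing line bundle.} In all cases $v(A)^2=4c_2(A)-c_1(A)^2-8\le-6$, so $A$ is not slope stable for $L$. Choose a saturated line bundle $G\subset A$ such that $\Theta\cdot L\ge0$, where $G'=L-J-G$ and $\Theta=G-G'$. Since $G\cdot G'\le c_2(A)$,
\[\Theta^2\ge h+\kappa-96\ge-2,\qquad G^2+G'^2\ge h-48-J^2\ge h-48 .\]
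So $\Theta$ is effective or zero, and $G\cdot E\ge e/2$. Thus $G$ is lifted, and $G'\cdot E=D\cdot E\ge0$. If $2G=L$, then $e$ is even and $\Theta^2=J^2\le0$, contrary to Step 1. Also $G\cdot L>0$ whenever $G^2>0$, because $G\cdot E>0$. So Proposition \ref{prop:sub} gives
\begin{equation}\label{small}
4G^2<h-2 .
\end{equation}
It follows that $G'^2>0$, so $G'$ lies in the positive cone.

Suppose that $\Theta^2\ge2$. Then $\Theta$ and $L-J=\Theta+2G'$ lie in the positive cone. Their squares are at least $2$ and add up to at least $2h-96\ge52$. So $\Theta\cdot(L-J)\ge10$, and $4G^2=(\Theta+L-J)^2\ge2h-76\ge h-2$. This contradicts \eqref{small}. Therefore $e=5$, $J=2E$ and $h-76\le\Theta^2\le0$.

\emph{Step 3. The case $e=5$ and $h\in\{74,76\}$.} Put $a=\Theta\cdot E$, an odd positive integer, and $u=\Theta\cdot(L-2E)$. The class $5\Theta-a(L-2E)$ is orthogonal to $E$. So
\[10au\ge25\Theta^2+a^2(h-20),\qquad 4G^2=h-20+2u+\Theta^2 .\]
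If $a\ge3$, then $u\ge15$, contrary to \eqref{small}. So $a=1$, $G\cdot E=3$ and $D\cdot E=2$. The same formulas give $G^2\ge14$, and $G^2\ge18$ if $\Theta^2=0$.

The horizontal components of $D$ have degree at most $2$ over $\PP^1$, so they are transverse. If one of them, $C$, were a $(-2)$-curve, then $G\cdot(2E+C)\le4$ would give $G^2\le8$. So $D$ contains an irreducible bisection $C$, with $G\cdot C\le C^2$. From $(2G-3C)^2\le0$ we get $3C^2\ge4G^2$. If $G^2\ge18$, then $h\ge L\cdot(G+C)\ge\sqrt h\,(\sqrt{18}+\sqrt{24})$, so $h>83$.

Hence $\Theta^2=-2$, $h=74$ and $C^2\ge20$. So $L\cdot C\ge39$ and $L\cdot G\le35$. By Lemma \ref{lem:local}(1), $H^0(\OO_C(C-G))\ne0$. But $C-G$ has negative degree on $E$, so it is not effective. Therefore $H^1(-G)\ne0$. Thus $G$ is not nef, and $h^0(G)\ge G^2/2+3\ge10$. Its moving part $G_0$ has $h^0(G_0)\ge10$ and $L\cdot G_0\le34$. If $G_0$ is big, then $G_0^2\ge16$ and $L\cdot G_0\ge\sqrt{16\cdot74}>34$. Otherwise $G_0$ is at least nine times an elliptic pencil, and $L\cdot G_0\ge36$. Both are contradictions.
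\end{proof}

\section{Arbitrary $K3$ surfaces of high degree and singular Fano threefolds}\label{sec:all}

\begin{theorem}\label{thm:all}
Let $p\ne2,3$ and $h\ge74$. If $X$ has no elliptic pencil of degree at most $4$, then $H^1(T(-L))=0$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:general} we may assume that $(X,L)$ is not numerically general. So there is a class $D_0\notin\mathbb ZL$ with $(L\cdot D_0)^2-hD_0^2<2h$. Replacing it by $\pm D_0+jL$, we may assume that $0\le L\cdot D_0\le h/2$. Then $(L-D_0)^2\ge D_0^2\ge0$, and $L\cdot D_0>0$ by the Hodge index theorem.

\emph{Step 1. A Clifford divisor.} Let $\mathcal D$ be the set of classes $D$ with $h^0(D)\ge2$ and $h^0(L-D)\ge2$. It contains $D_0$. Put
\[c(D)=D\cdot(L-D)=\tfrac14\big(h-(L-2D)^2\big),\]
which is positive on $\mathcal D$, and let $c$ be its minimum there. Among the classes in $\mathcal D$ with $c(D)=c$ and degree at most $h/2$, let $P$ have the largest degree. Put $P'=L-P$, $\Theta=P'-P$ and $\epsilon=h^1(\Theta)$.

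The class $P$ is nef. Indeed, if $P\cdot R<0$ for a $(-2)$-curve $R$, then $P-R\in\mathcal D$ and $c(P-R)=c+2P\cdot R+2-L\cdot R<c$. For the same reason $P'$ is nef. Next we claim that
\begin{equation}\label{eps}
\epsilon=0,\qquad\text{or else}\qquad\epsilon=1,\quad\Theta^2=-6,\quad P^2\ge12 .
\end{equation}
The class $\Theta_0=L-2D_0$ satisfies $(L\cdot\Theta_0)^2-h\Theta_0^2<8h$. So $\Theta^2\ge\Theta_0^2\ge-6$. If $\Theta^2=-6$, then $L\cdot\Theta\le L\cdot\Theta_0<\sqrt{2h}$, and $4P^2=h-2L\cdot\Theta-6>40$.

If $\Theta$ is nonzero and not effective, then $\epsilon=-2-\Theta^2/2$, and \eqref{eps} follows. Suppose that $\Theta$ is effective, and write $\Theta=\Theta_1+\Theta_2$ with $\Theta_i>0$ and $L\cdot\Theta_1\le L\cdot\Theta_2$. Then $P+\Theta_1\in\mathcal D$ has degree at most $h/2$, and $c(P+\Theta_1)=c+\Theta_1\cdot\Theta_2$. By the choice of $P$, we get $\Theta_1\cdot\Theta_2>0$. So $\Theta$ is numerically connected, $h^0(\OO_\Theta)=1$, and $\epsilon=0$. This proves \eqref{eps}.

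If $P^2=0$, minimality shows that $P$ is an elliptic pencil. It satisfies \eqref{h1} by \eqref{eps}, so Proposition \ref{prop:high} applies. From now on $P^2>0$. The Hodge index theorem gives $c\ge P^2$, with equality only if $L=2P$. It also gives $\sqrt{2h}\le L\cdot P\le h/2$, whence $c\ge L\cdot P-(L\cdot P)^2/h\ge\sqrt{2h}-2$. So $c\ge11$.

\emph{Step 2. The map defined by $P$.} Suppose that $P=Q+Q'$, with $Q$ and $Q'$ nonzero, effective and of nonnegative square. Then $2c\le c(Q)+c(Q')=c+2Q\cdot Q'$, so $c\le2Q\cdot Q'\le P^2$. This forces $L=2P$ and $Q^2=Q'^2=0$.

Let $L=2P$. If $(X,P)$ were not numerically general, then, as at the start of the proof, we would find such a decomposition with $(P\cdot Q)^2<2P^2$. This is impossible, since $P\cdot Q=P^2/2$ and $P^2>18$. So Theorem \ref{thm:general} applies with $r=2$.

We may therefore assume that $L\ne2P$ and that $P$ has no such decomposition. In particular $P\cdot E>P^2/2$ for every elliptic pencil $E$, and none of the exceptions in Theorem \ref{thm:SD} occurs. So $|P|$ defines a morphism $\phi:X\to\PP^\gamma$, where $P^2=2\gamma-2$, and a general $C\in|P|$ is smooth of genus $\gamma$. If $P^2\ge8$, then $C$ is a canonical curve cut out by quadrics, so it has no pencil of degree at most $3$.

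The system $|P'|$ is also base point free. Otherwise $P'=jE+R$ as in Theorem \ref{thm:SD}(1). Then $2P\cdot E\le c\le c(E)=P\cdot E+1$, contrary to $P\cdot E\ge2$.

\emph{Step 3. The map $H^0(P)\otimes H^0(P')\to H^0(L)$ is surjective.} By \eqref{eps} and $c-P^2=\frac12(L\cdot\Theta-\Theta^2)>0$, we have
\begin{equation}\label{cg}
c\ge2\gamma-1+2\epsilon .
\end{equation}
So $\Lambda=P'|_C$ is nonspecial of degree $c$. The image $U\subset H^0(\Lambda)$ of $H^0(P')$ is base point free of codimension $\epsilon$. It suffices to show that $U\otimes H^0(\omega_C)\to H^0(\omega_C\otimes\Lambda)$ is surjective.

If it is not, Serre duality gives a non-split extension $0\to\OO_C\to\mathcal F\to\Lambda\to0$ to which $U$ lifts. Then $\mathcal F$ is globally generated, and
\[h^0(\mathcal F)\ge h^0(\Lambda)+1-\epsilon=c+2-\gamma-\epsilon\ge7 .\]
A section vanishing at two general points spans a line subbundle $A_1$. Put $A_2=\mathcal F/A_1=\Lambda\otimes A_1^{-1}$. Then $h^0(A_2)\le h^0(\Lambda)-2$, so $h^0(A_1)\ge2$. The bundle $A_2$ is globally generated, and it is nontrivial because the extension does not split. So $h^0(A_2)\ge2$.

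By Clifford's theorem $h^1(A_i)\le\gamma-1-\epsilon$, since $C$ is not hyperelliptic when $\epsilon=1$. By Riemann--Roch, $h^1(A_1)+h^1(A_2)\ge\gamma-\epsilon$. So both $A_i$ are special. Their Clifford indices $\deg A_i-2h^0(A_i)+2$ are thus nonnegative. Their sum is at most $2\gamma+2\epsilon-c$, which is at most $1$ by \eqref{cg}.

Since $c\ge11$, this gives $\gamma\ge5$, so $C$ has no pencil of degree at most $3$. One of the $A_i$ has Clifford index $0$, hence equals $\omega_C$. The other has degree $j=c-2\gamma+2\ge4$ and Clifford index at most $2+2\epsilon-j$. So $j=4$ and it too equals $\omega_C$, contrary to $\gamma\ge5$.

\emph{Step 4. Conclusion.} By Step 3, the vanishing of $H^1(-P')$ and the Euler sequence, we have $H^1(\phi^*T_{\PP^\gamma}(-L))=0$. Let $N_\phi$ be the cokernel of the injection $T\to\phi^*T_{\PP^\gamma}$. It has no nonzero subsheaf of finite length. A nonzero $\xi\in H^1(T(-L))$ would come from a section $\sigma$ of $N_\phi(-L)$. By Corollary \ref{cor:ADE}, $\sigma$ is not supported on the curves contracted by $\phi$.

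Suppose that $P^2\ge4$. Away from the contracted curves, $N_\phi$ is the normal bundle of $\phi(X)$, so $\sigma$ is generically nonzero. Applying to $\sigma$ the differential of a suitable equation of degree $d$ of $\phi(X)$, we get $H^0(dP-L)\ne0$. If $P^2\ge8$ we may take $d=2$. This is impossible, as $L\cdot(2P-L)\le0$ and $2P\ne L$. Otherwise $(P^2,d)=(6,3)$ or $(4,4)$. Then $L\cdot P\le dP^2$, so $h\le d^2P^2\le64$, which is false.

Finally suppose that $P^2=2$. Let $\Gamma$ be effective with $\Gamma^2=-2$ and $P\cdot\Gamma=0$. Then $P-\Gamma\in\mathcal D$ and $c(P-\Gamma)=c+2-L\cdot\Gamma$, so $L\cdot\Gamma\le2$. Hence the double plane has only singularities $A_1$ and $A_2$, and the branch sextic $\{b=0\}$ has only nodes and ordinary cusps. So $X$ is a double cover of the blow-up of these points, branched along the strict transform of the sextic. The pullbacks $\Gamma_i$ of the exceptional curves satisfy $L\cdot\Gamma_i\le2$.

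The section $\sigma$ is nonzero at the generic point of some component $R$ of the ramification curve of this double cover, and $N_\phi$ has length one there. Let $\phi(R)$ have degree $d$, and multiplicity $m_i$ at the $i$-th point. Then
\[2R\sim dP-\sum m_i\Gamma_i,\qquad P\cdot R=d,\qquad\Gamma_i\cdot R=m_i .\]
The partial derivatives of $b$ vanish at the singular points. So $db$ induces a generically injective map $N_\phi|_R\to\OO_R(6P-\sum\Gamma_i)$. Applying it to $\sigma$ gives $L\cdot R\le6d-\sum m_i$. Therefore
\[d\,L\cdot P=2L\cdot R+\sum m_i\,L\cdot\Gamma_i\le12d .\]
So $h\le(L\cdot P)^2/2\le72$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:B}]
Combine Propositions \ref{prop:tri} and \ref{prop:tetra} and Theorem \ref{thm:all} with Lemma \ref{lem:ZL}.

For sharpness we use the example of \cite{Pro05,Tot20}. The sheaf $\OO(6)$ embeds $\PP(1,1,1,3)$ in $\PP^{38}$ with degree $72$. A general hyperplane section $X$ is a smooth $K3$ surface. The threefold is rational, so it is not a cone over $X$. Thus $X$ is extendable, and $\alpha(X)\ne0$ by Lemma \ref{lem:ZL}. Every curve on $X$ has degree divisible by $6$, so there is no pencil of degree $3$.
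\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:D}]
A general $X\in|-K_W|$ is a smooth connected surface with trivial canonical class. By duality, $H^1(\OO_W)=0$ gives $H^2(K_W)=0$. So $X$ is a $K3$ surface, embedded by a complete linear series of degree $(-K_W)^3$. Now apply Theorem \ref{intro:B}(2).
\end{proof}

\begin{remark}\label{rem:three}
Let $p=3$ and let $X$ be the smooth quartic $x_0x_2^3+x_2x_0^3+x_1x_3^3+x_3x_1^3=0$, with hyperplane class $H$. Let $R$ be the line $x_0=x_1=0$, and put $E=H-R$. The section $x_1^3\partial_2-x_0^3\partial_3$ of $T(2H)$ has divisorial zero locus $3R$. So $\OO_X(H-3E)$ is a saturated subsheaf of $T$. For $L=H+jE$ with $j\ge0$, the quotient twisted by $-L$ has no sections. Hence $\alpha(X)\ge h^1(-(j+3)E)=j+2$. This is unbounded, while the pencil $|E|$ of degree $3$ is fixed. So Theorem \ref{intro:B}(1) fails in characteristic $3$.
\end{remark}

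\end{document}
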